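\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\qd}{{[1]}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse Spectral Theory]{Inverse Spectral Theory for Periodic Sturm--Liouville Operators with Integrable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sturm--Liouville operators, distributional coefficients, Floquet discriminant, isospectral tori, Lee--Yang theorem.}
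\subjclass[2020]{Primary 34A55, 34B24; Secondary 34L20, 30D15.}

\begin{abstract}
We characterize the Floquet discriminants, and thus the periodic and antiperiodic spectra, of all differential expressions
\[
 \tau f = \frac{1}{r}\Big(-\big(p[f'+sf]\big)' + sp[f'+sf] + qf\Big)
\]
with real periodic coefficients such that $p,r>0$ a.e.\ and $p^{-1},q,r,s$ are locally integrable. Apart from the reality of the eigenvalues, Weyl's law is the only restriction. This extends the theorem of Marchenko and Ostrovskii to coefficients without any smoothness.

We also characterize the spectra of regular problems with coupled boundary conditions, determine the best H\"older exponent in an isospectral class, and show that Weyl's law does not suffice for Dirichlet conditions. The main tool is a Lee--Yang theorem for isospectral tori, which yields Gaussian bounds that do not depend on the number of gaps.
\end{abstract}

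\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper deals with the existence part of inverse spectral theory for the differential expressions
\begin{equation}\label{1.1}
 \tau f = \frac{1}{r}\Big(-\big(f^\qd\big)' + s f^\qd + qf\Big), \qquad f^\qd = p[f'+sf],
\end{equation}
whose coefficients are real and subject only to local integrability of $p^{-1}$, $q$, $r$, $s$. This class contains the classical Sturm--Liouville expressions, Schr\"odinger expressions with distributional potentials, and the impedance expressions $-w^{-1}(wf')'$. Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT13}, extending work of Bennewitz \cite{Be03}, treated the uniqueness part in this generality. They showed that the spectral measure, two spectra, or three spectra determine the operator up to a Liouville transform. Their results do not say which spectra occur. We answer this question, assuming $p,r>0$, for periodic coefficients and for regular problems with coupled boundary conditions.

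The spectral data of a periodic expression are encoded in its discriminant $\Delta$. The zeros of $\Delta^2-1$ are the periodic and antiperiodic eigenvalues, so they are real. Marchenko and Ostrovskii \cite{MO75} parametrized the entire functions with this property by the heights $h_n\ge0$ of the slits of a comb domain. They proved that potentials in $L^2$ correspond to $\sum n^2h_n^2<\infty$. Korotyaev showed that $\sum h_n^2<\infty$ corresponds to impedances with $\log w\in H^1$ \cite{Ko00} and to potentials in $H^{-1}$ \cite{Ko03}; see also \cite{DM09}, \cite{KM01}. In all these cases the heights tend to zero and the eigenvalues are close to the unperturbed ones. At the other extreme are the results going back to Krein \cite{Kr53}, \cite{Kr57} on strings with arbitrary mass distributions and on canonical systems. There the heights are unrestricted, but the construction gives no control of the singular part of the mass (for background, see \cite{EK16}, \cite{KK74}). To our knowledge, no characterization was available between $\log w\in H^1$ and arbitrary measures.

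We prove that the sequences which arise from \eqref{1.1} are exactly those with
\begin{equation}\label{1.2}
 \int_0^\infty \sup_{n\ge1}\big(h_n-|x-\pi n|\big)_+\,\frac{dx}{1+x^2}<\infty ,
\end{equation}
and that \eqref{1.2} amounts to Weyl's law. For instance, $h_n=n/\log^2(n+1)$ occurs, whereas $h_n=n/\log(n+1)$ does not.

In this range, regularity of the coefficients is not a spectral invariant. We shall see that a periodic string with point masses can be isospectral to one with a H\"older continuous density. One therefore has to select a good element of the isospectral set, and we do so at random. The linear model is the theorem of Paley and Zygmund, by which a Fourier series with square summable coefficients and random phases lies in every $L^m$, $m<\infty$ (see \cite{Ka85}). On an isospectral torus the contributions of the gaps are not independent. What replaces independence is an analog of the theorem of Lee and Yang \cite{LY52}: the moment generating function of $\log w$ has only imaginary zeros.

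Several ideas are borrowed. Random coefficients were used in inverse spectral theory by Carmona and Kotani \cite{CK87}. The passage from the location of zeros to Gaussian bounds is due to Newman \cite{Ne75}. The link between logarithmic integrals and the mean oscillation of the coefficients, an elementary case of which appears in Lemma \ref{l5.1}, was developed by Bessonov and Denisov \cite{BD20}, \cite{BD23}.

The paper is organized as follows. Section \ref{s2} collects facts on discriminants and comb domains. Section \ref{s3} contains the Lee--Yang theorem and the resulting moment bound. Our principal result, Theorem \ref{t4.1}, is proved in Section \ref{s4}. It also shows that every admissible discriminant belongs to an expression in impedance form. In Section \ref{s5} we read off from $\Delta$ the best H\"older exponent of such an impedance, and we characterize the discriminants with $\log w\in H^\sigma$, $1/2<\sigma<1$. Section \ref{s6} describes all spectra of regular problems with coupled boundary conditions. It also shows that a uniform string with one bead has a Dirichlet spectrum which no regular expression \eqref{1.1} with $p,r>0$ can have. Appendix \ref{sA} relates \eqref{1.2} to Weyl's law. We do not characterize the spectra for separated boundary conditions, and we do not treat coefficients $p$ that change sign.

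Throughout, $\C_+$ is the open upper half-plane, $x_+=\max(x,0)$, and $\sim$ means that the quotient tends to one. Function spaces of periodic functions refer to one period. The letter $C$ denotes positive constants that may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic Sturm--Liouville Operators with Distributional Coefficients}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work under the following assumptions.

\begin{hypothesis}\label{h2.1}
Let $0<\ell<\infty$, and let $p,q,r,s$ be real-valued, measurable, $\ell$-periodic functions with $p,r>0$ a.e.\ and $p^{-1},q,r,s\in L^1((0,\ell))$.
\end{hypothesis}

The equation $\tau f=zf$ is understood as the system
\begin{equation}\label{2.1}
 \begin{pmatrix} f\\ f^\qd\end{pmatrix}'=\begin{pmatrix} -s& p^{-1}\\ q-zr& s\end{pmatrix}\begin{pmatrix} f\\ f^\qd\end{pmatrix}.
\end{equation}
Let $M(z)$ be its transfer matrix from $0$ to $\ell$. The \emph{discriminant} of $\tau$ is $\Delta=\frac12\tr M$.

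The substitution $f=e^{-S}g$, $S(x)=\int_0^xs$, turns \eqref{1.1} into a classical expression with coefficients $e^{-2S}p$, $e^{-2S}q$, $e^{-2S}r$. Hence the following standard facts apply (see \cite{AM87}, \cite{KWZ04}, \cite{We87}, \cite[Chapter 4]{Ze05}). The entries of $M$ are real entire functions of order at most $1/2$, and $\Delta(z)\to+\infty$ as $z\to-\infty$. Each self-adjoint realization of $\tau$ in $L^2((0,\ell);r\,dx)$ has eigenvalues $\nu_1\le\nu_2\le\cdots$ that obey Weyl's law
\begin{equation}\label{2.2}
 \nu_n\sim\Big(\frac{\pi n}{T_\tau}\Big)^2,\qquad T_\tau=\int_0^\ell\sqrt{r/p}\,dx .
\end{equation}
The coupled self-adjoint boundary conditions are
\begin{equation}\label{2.3}
 \begin{pmatrix} f(\ell)\\ f^\qd(\ell)\end{pmatrix}=e^{i\vartheta}K\begin{pmatrix} f(0)\\ f^\qd(0)\end{pmatrix},\qquad K\in \mathrm{SL}_2(\R),\ \vartheta\in\R .
\end{equation}
Their eigenvalues, with multiplicities, are the zeros of $\frac12\tr(K^{-1}M)-\cos\vartheta$.

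In particular, every discriminant lies in the class $\cD$ of all transcendental real entire functions $\Delta$ of order less than one such that $\Delta(z)\to+\infty$ as $z\to-\infty$ and $\Delta^2-1$ has only real zeros. This class has the following description (\cite{MO75}, \cite[Section 3.4]{Ma11}, \cite{EY12}). For a sequence $h_n\ge0$, $n\ge1$, put
\[
 \Omega(h)=\C_+\Big\backslash\bigcup_{n\in\Z\setminus\{0\}}\big[\pi n,\pi n+ih_{|n|}\big].
\]

\begin{theorem}[Marchenko--Ostrovskii]\label{t2.2}
A function $\Delta$ lies in $\cD$ if and only if
\[
 \Delta(\lambda_0+k^2)=\cos\theta(k),\qquad k\in\C_+,
\]
where $\lambda_0\in\R$ and $\theta$ is a conformal map of $\C_+$ onto some $\Omega(h)$ that preserves the imaginary axis and fixes $0$ and $\infty$. In this case the zeros of $\Delta^2-1$ are $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots$. The function $\Delta$ is monotone between the intervals $[\lambda_n^-,\lambda_n^+]$, and the maximum of $(-1)^n\Delta$ on $[\lambda_n^-,\lambda_n^+]$ is $\cosh h_n$.
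\end{theorem}

Given $h$, the map $\theta$ is unique up to $k\mapsto ck$, $c>0$. We write $\theta(i\kappa)=i\gamma(\kappa)$ for $\kappa\geq0$, so that $\gamma$ is increasing and $\cosh\gamma(\kappa)=\Delta(\lambda_0-\kappa^2)$. The Herglotz representation of $\theta$ gives
\begin{equation}\label{2.4}
 \frac{\gamma(\kappa)}{\kappa}=T+\frac1\pi\int_\R\frac{\im\theta(t)}{t^2+\kappa^2}\,dt
\end{equation}
with a constant $T\ge0$, which we call the \emph{type} of $\Delta$. If $T>0$, we put
\[
 \beta(\kappa)=\frac{\gamma(\kappa)}{T\kappa},\quad \kappa>0,\qquad \beta(0)=\frac{\theta'(0)}{T}.
\]
Since $\im\theta$ vanishes near $0$ on the real axis, $\beta$ is finite and continuous on $[0,\infty)$. It decreases to $1$.

We shall use the theorem of Valiron and Titchmarsh \cite[Sections 4.1, 4.2]{Bo54}. Let $F$ be entire of order less than one, with real zeros bounded from below, and let $c>0$. Then the number of zeros below $t$ is $\sim c\sqrt t/\pi$ if and only if $\log|F(-\kappa^2)|\sim c\kappa$. In this case $\log|F(z)|\sim c\re\sqrt{-z}$ along nonreal rays. Applied to $\Delta^2-1$, this shows that
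\begin{equation}\label{2.5}
 \Delta\text{ has type }T>0\quad\Longleftrightarrow\quad\lambda_n^\pm\sim(\pi n/T)^2 .
\end{equation}
By \eqref{2.2}, the discriminant of $\tau$ has type $T_\tau$.

\begin{lemma}\label{l2.3}
Let $\Delta\in\cD$ have type $T>0$ and $\lambda_0=0$. Let $\Omega_N$ arise from $\Omega(h)$ by deleting the slits with $|n|>N$. Let $\Delta_N\in\cD$ be the corresponding function with $\lambda_0=0$ and type $T$. Then $\beta_N\le\beta$ on $[0,\infty)$, and $\Delta_N\to\Delta$ pointwise on $(-\infty,0)$.
\end{lemma}

\begin{proof}
The map $\theta_N$ has a simple pole at infinity, so it can be normalized by $\theta_N(k)\sim Tk$. The function $\theta_N^{-1}\circ\theta$ maps $\C_+$ into itself, preserves the imaginary axis, and is $\sim k$ along it. By its Herglotz representation, it maps $i\kappa$ to $i\tilde\kappa$ with $\tilde\kappa\ge\kappa$. Hence
\[
 T\kappa\le\gamma_N(\kappa)\le\gamma_N(\tilde\kappa)=\gamma(\kappa).
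\]
This proves the first claim. It also shows that $(\theta_N)$ is a normal family without constant limits. By Carath\'eodory's kernel theorem, every limit maps $\C_+$ conformally onto $\Omega(h)$, so it equals $\theta(ck)$ for some $c>0$. The inequalities $T\kappa\le\gamma(c\kappa)\le\gamma(\kappa)$ force $c=1$.
\end{proof}

Let $\Delta\in\cD$ have type $T>0$. By an \emph{impedance for $\Delta$} we mean a positive $T$-periodic function $w$ with $w^{\pm1}\in L^1$ such that $\Delta$ is the discriminant of
\begin{equation}\label{2.6}
 \tau f=-w^{-1}(wf')'+\lambda_0f .
\end{equation}
For such a $w$ and $\kappa>0$, the equation $(wf')'=\kappa^2wf$ has positive solutions $f_\pm$ with $f_\pm(x+T)=e^{\mp\gamma(\kappa)}f_\pm(x)$. The functions $wf_\pm'$ are increasing and tend to zero at $\pm\infty$. Hence the periodic functions $y_\pm=\mp wf_\pm'/(\kappa f_\pm)$ are positive. They satisfy
\begin{equation}\label{2.7}
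 y_\pm'=\pm\kappa\Big(\frac{y_\pm^2}{w}-w\Big),\qquad \frac1T\int_0^T\frac{y_\pm}{w}\,dx=\beta(\kappa).
\end{equation}
The second identity follows by integrating $f_\pm'/f_\pm$ over a period.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Lee--Yang Theorem for Isospectral Tori}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\Delta\in\cD$ has $\lambda_0=0$, type $T>0$, and only finitely many nonzero heights. Let $(E_j^-,E_j^+)$, $1\le j\le J$, be the nonempty intervals among the $(\lambda_n^-,\lambda_n^+)$, in increasing order. We assume $J\ge1$, since for $J=0$ one takes $w=1$ and all estimates below are trivial. Put
\[
 R(z)=\prod_{j=1}^J(z-E_j^-)(z-E_j^+),\qquad \omega_j(\mu)=\Big(\mu\prod_{l\ne j}(\mu-E_l^-)(\mu-E_l^+)\Big)^{1/2}.
\]

We recall the classical description of the Schr\"odinger operators with discriminant $\Delta$ (\cite[Sections 3.4, 4.4]{Ma11}, \cite[Chapter 1]{GH03}). On the torus $(\R/2\pi\Z)^J$, put $\mu_j=E_j^-+(E_j^+-E_j^-)\sin^2(\phi_j/2)$ and consider Dubrovin's equations
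\begin{equation}\label{3.1}
 \phi_j'=\frac{2\,\omega_j(\mu_j)}{\prod_{l\ne j}|\mu_j-\mu_l|},\qquad 1\le j\le J.
\end{equation}
For every initial point, the solution is $T$-periodic, and $V=\sum_j(E_j^-+E_j^+-2\mu_j)$ is a smooth potential for which $-d^2/dx^2+V$ has discriminant $\Delta$. The diagonal of its Green's function on $\R$ at $z=-\kappa^2<0$ is $A_\kappa(x)/(2\kappa)$, where
\begin{equation}\label{3.2}
 A_\kappa=\prod_{j=1}^J\frac{\mu_j+\kappa^2}{\sqrt{(E_j^-+\kappa^2)(E_j^++\kappa^2)}},\qquad\kappa\ge0 .
\end{equation}

The usual equation for the diagonal Green's function reads
\[
 -2A_\kappa A_\kappa''+(A_\kappa')^2+4(V+\kappa^2)A_\kappa^2=4\kappa^2 .
\]
Letting $\kappa\to0$, we see that $\sqrt{A_0}$ is a positive periodic solution of $u''=Vu$. The substitution $u=\sqrt{A_0}\,f$ therefore shows that
\[
 w=A_0
\]
is an impedance for $\Delta$. Expressing the Green's function by the solutions $\sqrt w f_\pm$ gives
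\begin{equation}\label{3.3}
 A_\kappa=\frac{2w}{y_++y_-},\qquad\kappa>0 .
\end{equation}

We equip the torus with the probability measure whose density is proportional to
\[
 \varrho=\prod_{i<j}(\mu_j-\mu_i)\prod_j\omega_j(\mu_j)^{-1},
\]
and we write $\EE$ for the expectation. The product of $\varrho$ and the right-hand side of \eqref{3.1} does not depend on $\phi_j$. Hence the measure is invariant under the flow, and the expectation of a function on the torus equals the expectation of its average over a period. From \eqref{2.7} and \eqref{3.3} we obtain
\begin{equation}\label{3.4}
 \EE\,A_\kappa^{-1}=\beta(\kappa),\qquad\kappa\ge0,
\end{equation}
where the case $\kappa=0$ follows by continuity. The joint law of $\mu_1,\dots,\mu_J$ is proportional to
\begin{equation}\label{3.5}
 \prod_{i<j}(\mu_j-\mu_i)\prod_j\frac{d\mu_j}{\sqrt{\mu_j|R(\mu_j)|}},\qquad \mu_j\in(E_j^-,E_j^+).
\end{equation}

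\begin{theorem}\label{t3.1}
For every $\kappa\ge0$, the entire function $Z_\kappa(\zeta)=\EE\,A_\kappa^\zeta$ has no zeros with $\re\zeta<0$. All zeros of $Z_0$ are purely imaginary.
\end{theorem}

\begin{proof}
Write the first product in \eqref{3.5} as a Vandermonde determinant. Then $Z_\kappa(\zeta)$ equals, up to a nonvanishing factor,
\[
 \det\bigg(\int_{E_j^-}^{E_j^+}\frac{\mu^{i-1}(\mu+\kappa^2)^\zeta}{\sqrt{\mu|R(\mu)|}}\,d\mu\bigg)_{i,j=1}^J .
\]
Suppose that $Z_\kappa(\zeta)=0$. Let $\Gamma$ be the union of the $2J$ intervals of real $k$ with $k^2\in(E_j^-,E_j^+)$ for some $j$. After the substitution $\mu=k^2$, we obtain a complex polynomial $P\ne0$ of degree less than $J$ such that
\begin{equation}\label{3.6}
 \int_I\frac{P(k^2)\,(k^2+\kappa^2)^\zeta}{\sqrt{|R(k^2)|}}\,dk=0\quad\text{for every component $I$ of $\Gamma$}.
\end{equation}

Let $f(k)=P(k^2)/\sqrt{R(k^2)}$, with the branch of the root that is analytic off $\overline\Gamma$ and $\sim k^{2J}$ at infinity. This function is even and vanishes at infinity. Its boundary values $f(k\pm i0)$ on $\Gamma$ are opposite to each other. Define $g(k)=-if(k+i0)$ on $\Gamma$ and $g=0$ elsewhere. Then $g$ is odd and lies in $L^{3/2}(\R)$. On each component of $\Gamma$ it equals $\pm P(k^2)/\sqrt{|R(k^2)|}$ with a fixed sign. Cauchy's formula gives
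\[
 f(k)=\frac1\pi\int_\R\frac{g(t)}{t-k}\,dt .
\]
Since the two boundary values add up to zero, we conclude that
\begin{equation}\label{3.7}
 Hg=0\ \text{ on }\Gamma,\qquad\text{where } (Hg)(k)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(t)}{k-t}\,dt .
\end{equation}

Next, put
\[
 v(k)=(k^2+\kappa^2)^{-\zeta}\int_{-\infty}^kg(t)(t^2+\kappa^2)^\zeta\,dt,\quad k\in\Gamma,
\]
and $v=0$ elsewhere. By \eqref{3.6}, $v$ vanishes at the endpoints of the components of $\Gamma$. Thus $v$ is a nonzero even function in $W^{1,3/2}(\R)$ with support in $\overline\Gamma$, and
\[
 g=v'+\zeta\varphi v,\qquad\varphi(k)=\frac{2k}{k^2+\kappa^2}.
\]
The function $\varphi$ is smooth on $\overline\Gamma$, also for $\kappa=0$. Multiplying \eqref{3.7} by $\overline v$ and integrating yields
\begin{equation}\label{3.8}
 Q+\zeta B=0,\qquad Q=\int_\R(Hv')\,\overline v\,dk,\quad B=\int_\R H(\varphi v)\,\overline v\,dk .
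\end{equation}
The operator $H\,d/dk$ is the Fourier multiplier $|\xi|$, so $Q>0$. Since $H$ is skew-adjoint, $2\re B$ is the quadratic form of the commutator $H\varphi-\varphi H$ at $v$. The kernel of this commutator is
\[
 \frac1\pi\,\frac{\varphi(t)-\varphi(k)}{k-t}=\frac2\pi\,\frac{kt-\kappa^2}{(k^2+\kappa^2)(t^2+\kappa^2)} .
\]
The term with $kt$ does not contribute, because $v$ is even. Therefore
\[
 \re B=-\frac{\kappa^2}{\pi}\bigg|\int_\Gamma\frac{v(k)}{k^2+\kappa^2}\,dk\bigg|^2 .
\]
Now \eqref{3.8} gives $\re(1/\zeta)=-\re B/Q\ge0$, with equality if $\kappa=0$.
\end{proof}

The following bound depends on the gaps only through $\beta$.

\begin{corollary}\label{c3.2}
For all $\kappa\ge0$ and all real $\zeta$ with $|\zeta|\ge1$,
\begin{equation}\label{3.9}
 \EE\,A_\kappa^{\zeta}\le\beta(\kappa)^{\zeta^2}.
\end{equation}
\end{corollary}

\begin{proof}
The logarithm of each factor in \eqref{3.2} ranges over an interval that is symmetric about $0$, and $\varrho$ is positive. Hence the law of $\log A_\kappa$ is supported by a compact interval symmetric about $0$, and its support contains both endpoints. So $Z_\kappa$ is of exponential type, is bounded on the imaginary axis, and has the same type in both real directions. By Cartwright's theorem \cite[Lecture 17]{Le96},
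\[
 Z_\kappa(\zeta)=\lim_{\rho\to\infty}\prod_{|\zeta_n|\le\rho}(1-\zeta/\zeta_n),
\]
where $\zeta_n$ are the zeros of $Z_\kappa$. They are nonreal and come in conjugate pairs. By Theorem \ref{t3.1}, each pair contributes a factor $1-a\zeta+b\zeta^2$ with $a,b\ge0$. For real $\zeta$ with $|\zeta|\ge1$, Bernoulli's inequality gives
\[
 0<1-a\zeta+b\zeta^2\le1+(a+b)\zeta^2\le(1+a+b)^{\zeta^2}.
\]
Thus $Z_\kappa(\zeta)\le Z_\kappa(-1)^{\zeta^2}$, and $Z_\kappa(-1)=\beta(\kappa)$ by \eqref{3.4}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inverse Existence Results in Terms of the Discriminant}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the principal result. Recall that every discriminant lies in $\cD$.

\begin{theorem}\label{t4.1}
For $\Delta\in\cD$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta$ is the discriminant of an expression \eqref{1.1} satisfying Hypothesis \ref{h2.1}.
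\item[(ii)] There is a $T>0$ such that $\lambda_n^\pm\sim(\pi n/T)^2$.
\item[(iii)] The heights $h_n$ satisfy \eqref{1.2}.
\item[(iv)] $\Delta$ has positive type, and there is an impedance $w$ for $\Delta$ such that $w$ and $w^{-1}$ lie in $L^m$ for every $m<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (iv)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) is \eqref{2.2}. The equivalence of (ii) and (iii) follows from \eqref{2.5} and Theorem \ref{tA.1}. It remains to deduce (iv) from (ii). We may assume that $\lambda_0=0$. By \eqref{2.5}, $\Delta$ has type $T$.

Let $\Delta_N$ be as in Lemma \ref{l2.3}, and let $w$ be the random impedance for $\Delta_N$ from Section \ref{s3}. For integers $m\ge1$, Corollary \ref{c3.2} and the invariance of the measure give
\[
 \EE\int_0^T(w^m+w^{-m})\,dx\le2T\beta_N(0)^{m^2}\le2T\beta(0)^{m^2}=:C_m .
\]
Hence $\sum_{m\ge1}2^{-m}C_m^{-1}\int_0^T(w^m+w^{-m})\,dx$ has expectation at most one. So there is an impedance $w_N$ for $\Delta_N$ such that
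\begin{equation}\label{4.1}
 \int_0^T(w_N^m+w_N^{-m})\,dx\le2^mC_m\quad\text{for all }m\ge1 .
\end{equation}

Along a subsequence, $w_N\to r$ and $w_N^{-1}\to\tilde r$ weakly in $L^2$. By \eqref{4.1}, both limits lie in every $L^m$, $m<\infty$. For each $t>0$ we have $tw_N+t^{-1}w_N^{-1}\ge2$. This inequality persists in the weak limit. Using rational $t$, we get $r\tilde r\ge1$ a.e. In particular, $r$ and $p=1/\tilde r$ satisfy Hypothesis \ref{h2.1} with $\ell=T$ and $q=s=0$.

Fix $z<0$. The fundamental matrices of the systems \eqref{2.1} for the impedances $w_N$ are uniformly bounded and equicontinuous on $[0,T]$. Each of their uniform limits solves the integral form of the system with coefficients $p$ and $r$. Hence the transfer matrices converge. By Lemma \ref{l2.3}, the discriminant of $-r^{-1}(pf')'$ agrees with $\Delta$ on $(-\infty,0)$, and therefore everywhere.

Finally, comparing types gives $\int_0^T\sqrt{r/p}\,dx=T$. Since $r/p\ge1$, it follows that $r=p$ a.e. Thus $w=r$ is an impedance for $\Delta$ with the required properties.
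\end{proof}

Together with Theorem \ref{t2.2}, this gives free parameters for the spectral data.

\begin{corollary}\label{c4.2}
The map $\Delta\mapsto(\lambda_0,T,(h_n))$ is a bijection from the set of discriminants of expressions satisfying Hypothesis \ref{h2.1} onto the set of triples in which $\lambda_0\in\R$, $T>0$, and $(h_n)$ is a nonnegative sequence satisfying \eqref{1.2}.
\end{corollary}

For strings, the theorem says that the singular part of the mass can always be removed, unless it is all of the mass.

\begin{corollary}\label{c4.3}
Let $\mathfrak m$ be a positive, locally finite, $\ell$-periodic measure on $\R$ whose absolutely continuous part does not vanish. Then the string $-f''=zf\,\mathfrak m$ has the same discriminant as a string $-f''=z\rho f$ with an $\ell$-periodic, locally integrable density $\rho>0$ a.e.
\end{corollary}

\begin{proof}
The discriminant lies in $\cD$ and has $\lambda_0=0$. By Krein's formula \cite{KK74}, its type is $\int_0^\ell\sqrt{d\mathfrak m/dx}\,dx>0$. Let $w$ be an impedance for it. The change of variables $\xi=c\int_0^xw^{-1}$ turns \eqref{2.6} into a string with density $w^2/c^2$. A suitable $c>0$ gives the period $\ell$.
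\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity Results for Operators in Impedance Form}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that the rate at which $\beta(\kappa)$ tends to $1$ determines how smooth an impedance for $\Delta$ can be. We begin with the direct estimate.

\begin{lemma}\label{l5.1}
Let $w$ be an impedance for $\Delta$ such that $u=\log w$ is bounded. Then there is a constant $C$ such that
\[
 \beta(\kappa)-1\le C\sup_{0<t\le1/\kappa}\|u(\cdot+t)-u\|_{L^2}^2,\qquad\kappa>0 .
\]
\end{lemma}

\begin{proof}
Denote the supremum by $\varepsilon^2$, and put $u_\kappa(x)=\kappa\int_0^{1/\kappa}u(x+t)\,dt$. Then $\|u-u_\kappa\|_{L^2}\le\varepsilon$ and $\|u_\kappa'\|_{L^2}\le\kappa\varepsilon$. By \eqref{2.7}, the periodic function $y_+$ is increasing where it exceeds $\operatorname{ess\,sup}w$ and decreasing where it is below $\operatorname{ess\,inf}w$. Hence it stays between these values, and $\chi=\log(y_+/w)$ is bounded uniformly in $\kappa$.

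We have $(\log y_+)'=2\kappa\sinh\chi$. The function $\log y_+-u_\kappa=\chi+u-u_\kappa$ is periodic and absolutely continuous. Its product with its derivative therefore has mean zero, that is,
\[
 2\kappa\int_0^T(\chi+u-u_\kappa)\sinh\chi\,dx=\int_0^T(\chi+u-u_\kappa)\,u_\kappa'\,dx .
\]
Since $\chi^2\le\chi\sinh\chi$ and $|\sinh\chi|\le C|\chi|$, this gives $\|\chi\|_{L^2}^2\le C\varepsilon(\|\chi\|_{L^2}+\varepsilon)$. So $\|\chi\|_{L^2}\le C\varepsilon$. Finally, $\sinh\chi$ has mean zero, and \eqref{2.7} yields
\[
 T(\beta(\kappa)-1)=\int_0^T(\cosh\chi-1)\,dx\le C\varepsilon^2 .\qedhere
\]
\end{proof}

The converse estimate holds on average. In the setting of Section \ref{s3}, we write
\[
 \|F\|_m=\Big(\EE\,\frac1T\int_0^T|F|^m\,dx\Big)^{1/m},\qquad \nabla_t^2F(x)=F(x+t)-2F(x)+F(x-t).
\]

\begin{lemma}\label{l5.2}
In the setting of Section \ref{s3}, let $\kappa>0$ and $0<\eta\le1$ satisfy $\log\beta(\kappa)\le\eta^2$. Then for every integer $m\geq1$,
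\[
 \big\|\nabla_{1/\kappa}^2\log w\big\|_m\le C_m\eta,
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Put $A=A_\kappa$ and $X=\log A$. Corollary \ref{c3.2} with $\zeta=\pm1/\eta$ gives $\EE\,e^{|X|/\eta}\le2e$. With $\zeta=\pm2m$ it gives $\EE\,e^{2m|X|}\le2e^{4m^2}$. Since $|A^{\pm1}-1|\le|X|e^{|X|}$, we obtain
\begin{equation}\label{5.1}
 \|X\|_m+\|A-1\|_m+\|A^{-1}-1\|_m\le C_m\eta .
\end{equation}

Let $Y=(y_++y_-)/2$ and $D=(y_+-y_-)/(y_++y_-)$, so that $|D|<1$. By \eqref{3.3} and \eqref{2.7},
\begin{equation}\label{5.2}
 \log w=X+\log Y,\qquad(\log Y)'=\frac{2\kappa D}{A},\qquad D'=\kappa\Big(\frac{1-D^2}{A}-A\Big).
\end{equation}
Multiply the last equation by $D^{2m-2}$ and integrate over a period. This shows that $D^{2m}/A$ and $D^{2m-2}(A^{-1}-A)$ have the same mean. Hence
\[
 \int_0^TD^{2m}\,dx\le\int_0^TD^{2m-2}\big(|A^{-1}-A|+|1-A^{-1}|\big)\,dx .
\]
Taking expectations and using H\"older's inequality and \eqref{5.1}, we get $\|D^2\|_m\le C_m\eta$ for every $m$. Then \eqref{5.2} gives $\|D'\|_m\le C_m\kappa\eta$.

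Now write $(\log Y)'=2\kappa D+2\kappa D(A^{-1}-1)$. For $t=1/\kappa$ we obtain
\[
 \|\nabla_t^2\log Y\|_m\le2\kappa t^2\|D'\|_m+4\kappa t\|A^{-1}-1\|_m\le C_m\eta .
\]
Since $\|\nabla_t^2X\|_m\le4\|X\|_m$, the claim follows.
\end{proof}

\begin{theorem}\label{t5.3}
Let $\Delta\in\cD$ have positive type.
\begin{enumerate}
\item[(i)] Let $0<\alpha_0\le1$. There is an impedance $w$ for $\Delta$ with $\log w\in C^\alpha$ for all $0<\alpha<\alpha_0$ if and only if
\[
 \beta(\kappa)-1=O(\kappa^{-2\alpha})\ \text{ as }\kappa\to\infty\quad\text{for all }0<\alpha<\alpha_0 .
\]
\item[(ii)] Let $1/2<\sigma<1$. There is an impedance $w$ for $\Delta$ with $\log w\in H^\sigma$ if and only if
\[
 \int_1^\infty(\beta(\kappa)-1)\,\kappa^{2\sigma-1}\,d\kappa<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are necessary by Lemma \ref{l5.1}. In case (ii) one uses that $H^\sigma\subset L^\infty$, together with the description of $H^\sigma$ by the $L^2$ modulus of continuity.

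For sufficiency, we may assume that $\lambda_0=0$ and that some $h_n$ is nonzero. Choose $t_0>0$ with $\log\beta(1/t_0)\le1$. For $0<\alpha<1$ and $m\geq 2$, the periodic Besov space $B^\alpha_{m,m}$ has the norm
\[
 \|u\|_{L^m}+\bigg(\int_0^{t_0}\|\nabla_t^2u\|_{L^m}^m\frac{dt}{t^{1+\alpha m}}\bigg)^{1/m}.
\]
It equals $H^\alpha$ for $m=2$, and it embeds into $C^{\alpha-1/m}$ if $\alpha>1/m$ (see \cite[Chapter 3]{ST87}). Let $w$ be the random impedance for $\Delta_N$. Since $\beta_N\le\beta$, Lemma \ref{l5.2} gives
\[
 \|\nabla_t^2\log w\|_m\le C_m\big(\beta(1/t)-1\big)^{1/2},\qquad0<t\le t_0 .
\]
Moreover, $\|\log w\|_m$ is bounded uniformly in $N$ by \eqref{3.9}.

In case (i), the expected $B^\alpha_{m,m}$ norm of $\log w$ is therefore bounded uniformly in $N$, for every $m$ and every $\alpha<\alpha_0$. In case (ii), the same holds for the $H^\sigma$ norm. As in the derivation of \eqref{4.1}, we can choose $w_N$ so that any countable family of these norms stays bounded. A subsequence of $\log w_N$ then converges uniformly to a function $\log w$ of the required regularity. By the proof of Theorem \ref{t4.1}, $w$ is an impedance for $\Delta$.
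\end{proof}

\begin{remark}\label{r5.4}
Consider the string of unit density with a unit point mass at each odd integer. Its discriminant is
\[
 \Delta(k^2)=\cos2k-\tfrac k2\sin2k,
\]
so $T=2$ and $\beta(\kappa)-1\sim(\log\kappa)/(2\kappa)$. By Theorem \ref{t5.3}, this string is isospectral to an impedance operator with $\log w\in C^\alpha$ for all $\alpha<1/2$. By Lemma \ref{l5.1}, the exponent $1/2$ cannot be reached.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inverse Existence Results in Terms of One Discrete Spectrum}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now regard $\tau$ as a regular expression on $(0,\ell)$ and prescribe a single spectrum. For a real sequence $\nu_1\le\nu_2\le\cdots$ with $\nu_n\sim cn^2$, $c>0$, fix $\nu_*<\nu_1$ and put
\[
 \Pi(z)=\prod_{n\ge1}\frac{\nu_n-z}{\nu_n-\nu_*},\qquad m_n=\max_{\nu_n\le x\le\nu_{n+1}}|\Pi(x)| .
\]
A different choice of $\nu_*$ changes $\Pi$ only by a positive factor.

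\begin{theorem}\label{t6.1}
A real sequence $\nu_1\le\nu_2\le\cdots$ is the spectrum, with multiplicities, of some expression satisfying Hypothesis \ref{h2.1} with some coupled boundary conditions \eqref{2.3} if and only if $\nu_n\sim cn^2$ for some $c>0$ and
\begin{equation}\label{6.1}
 \inf_{n\ \mathrm{odd}}m_n>0\qquad\text{or}\qquad\inf_{n\ \mathrm{even}}m_n>0 .
\end{equation}
The first alternative characterizes the periodic spectra, and the second the antiperiodic spectra. In both cases $\tau$ can be taken of the form \eqref{2.6}.
\end{theorem}

\begin{proof}
Suppose that the sequence is such a spectrum. The asymptotic relation is \eqref{2.2}. The function $\frac12\tr(K^{-1}M)$ takes the values $\pm1$ only at eigenvalues of self-adjoint problems. Hence one of the functions $\pm\frac12\tr(K^{-1}M)$ lies in $\cD$, and we call it $\Delta$. Then $\Delta-d=C\Pi$ with $C>0$ and $d=\pm\cos\vartheta$. Here $d=1$ for periodic and $d=-1$ for antiperiodic conditions. By Theorem \ref{t2.2}, $[\nu_n,\nu_{n+1}]$ contains $[\lambda_n^-,\lambda_n^+]$. Therefore $Cm_n\ge|(-1)^n-d|$, which proves necessity.

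Conversely, suppose that $Cm_n\ge2$ for all odd $n$, and put $\Delta=1+C\Pi$. We claim that $\Delta+1$ has only real zeros. Let $\log\Pi$ be the branch on $\C_+$ that is real on $(-\infty,\nu_1)$. Its imaginary part is negative in $\C_+$ and equals $-\pi n$ on $(\nu_n,\nu_{n+1})$. If $\Delta(z)=-1$ for some $z\in\C_+$, then $\log\Pi(z)=\log(2/C)-i\pi n$ with an odd $n\ge1$. Since $m_n\ge2/C$, the same value is taken at some $x\in(\nu_n,\nu_{n+1})$. This is impossible, because
\[
 \frac{\log\Pi(z)-\log\Pi(x)}{z-x}=\int_0^1\sum_{j\ge1}\frac{dt}{x+t(z-x)-\nu_j}
\]
has negative imaginary part. Thus $\Delta\in\cD$. Its type is positive by the theorem of Valiron and Titchmarsh. Theorem \ref{t4.1} now provides an expression \eqref{2.6} whose periodic eigenvalues are the zeros of $\Pi$.

If $Cm_n\ge2$ for all even $n$, the same argument applies to $\Delta=-1+C\Pi$ and yields antiperiodic eigenvalues.
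\end{proof}

Corollary \ref{c4.3} has no counterpart for Dirichlet conditions. The point mass that could be removed in Remark \ref{r5.4} can be heard on an interval.

\begin{theorem}\label{t6.2}
Let $\nu_1<\nu_2<\cdots$ be the Dirichlet eigenvalues of the string on $(0,2)$ with unit density and a unit point mass at $1$. Then $\nu_n\sim(\pi n/2)^2$, but no expression satisfying Hypothesis \ref{h2.1} has these Dirichlet eigenvalues on $(0,\ell)$.
\end{theorem}

\begin{proof}
With $z=k^2$, the $\nu_n$ are the zeros of
\[
 W(z)=F(z)\,(2\cos k-k\sin k),\qquad F(z)=\frac{\sin k}{k}.
\]
They are positive and simple, they have the stated asymptotics, and
\begin{equation}\label{6.2}
 |F(\nu_n)|\le2/\nu_n .
\end{equation}

We first record a summation formula. Let $\Phi$ be entire of order less than one. Suppose that $\sum|\Phi(\nu_n)/W'(\nu_n)|<\infty$ and that $z\Phi(z)/W(z)\to L$ as $z\to\pm i\infty$. Then
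\begin{equation}\label{6.3}
 \sum_{n\ge1}\frac{\Phi(\nu_n)}{W'(\nu_n)}=L .
\end{equation}
Indeed, the difference of $\Phi/W$ and $\sum\Phi(\nu_n)/(W'(\nu_n)(z-\nu_n))$ is entire of order less than one and tends to zero along the imaginary axis. It vanishes by the Phragm\'en--Lindel\"of principle. Multiplying by $z$ and letting $z\to i\infty$ gives \eqref{6.3}.

Suppose now that $\tau$ has the Dirichlet eigenvalues $\nu_n$. Then $T_\tau=2$ by \eqref{2.2}. Let $\phi_z$ and $\chi_z$ solve $\tau f=zf$ with
\[
 \phi_z(0)=\chi_z(\ell)=0,\qquad\phi_z^\qd(0)=-\chi_z^\qd(\ell)=1,
\]
and abbreviate $\phi_n=\phi_{\nu_n}$, $\chi_n=\chi_{\nu_n}$. These two eigenfunctions are proportional. By Hadamard's theorem, $\phi_z(\ell)=\chi_z(0)=cW(z)$ with a real constant $c\ne0$. The Lagrange identity gives, in $L^2((0,\ell);r\,dx)$,
\[
 \langle\phi_n,\chi_n\rangle=-cW'(\nu_n),\qquad\langle\phi_n,\chi_z\rangle\big|_{z=0}=\frac{cW(0)}{\nu_n}.
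\]
Bessel's inequality now shows that $\sum\nu_n^{-2}\|\phi_n\|^{-2}<\infty$, and the same holds with $\chi_n$ in place of $\phi_n$. In view of \eqref{6.2}, the series
\[
 g_1=\sum_nF(\nu_n)\frac{\phi_n}{\|\phi_n\|^2}=-\sum_n\frac{F(\nu_n)\chi_n}{cW'(\nu_n)},\qquad g_2=\sum_nF(\nu_n)\frac{\chi_n}{\|\chi_n\|^2}
\]
converge in $L^2((0,\ell);r\,dx)$. Since $zF^2/W\to-1$ along the imaginary axis, \eqref{6.3} yields
\begin{equation}\label{6.4}
 \langle g_1,g_2\rangle=-\sum_n\frac{F(\nu_n)^2}{cW'(\nu_n)}=\frac1c\ne0 .
\end{equation}

Because $r/p>0$ a.e., there is exactly one $x_0$ with $\int_0^{x_0}\sqrt{r/p}\,dx=1$. Let $x_0<x_1<\ell$, so that $T_1=\int_{x_1}^\ell\sqrt{r/p}\,dx<1$. Let $f\in L^2((0,\ell);r\,dx)$ vanish on $(0,x_1)$, and put $G(z)=\langle\chi_z,f\rangle$. This is an entire function of order at most $1/2$. For nonreal $z$, the Lagrange identity gives
\[
 \int_{x_1}^\ell|\chi_z|^2\,r\,dx\le\frac{|\chi_z(x_1)\chi_z^\qd(x_1)|}{|\im z|}.
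\]
The zeros of $\chi_z(x_1)$ and of $\chi_z^\qd(x_1)$ are eigenvalues of problems on $(x_1,\ell)$. By \eqref{2.2} and the theorem of Valiron and Titchmarsh, $\log|G(z)|\le(T_1+o(1))\re\sqrt{-z}$ along the imaginary axis. On the other hand, $\log|F/W|\sim-\re\sqrt{-z}$ there. Thus \eqref{6.3} with $\Phi=FG$ gives $\langle g_1,f\rangle=0$; the series converges absolutely by the Cauchy--Schwarz inequality.

Hence $g_1$ vanishes a.e.\ on $(x_0,\ell)$. By symmetry, $g_2$ vanishes a.e.\ on $(0,x_0)$. This contradicts \eqref{6.4}.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl's Law in Terms of the Heights}\label{sA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following statement is a case of the classical criteria for the existence of an angular derivative; see \cite{Bu86}, \cite{RW77}. We include a proof for completeness.

\begin{theorem}\label{tA.1}
A function $\Delta\in\cD$ has positive type if and only if \eqref{1.2} holds.
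\end{theorem}

\begin{proof}
We may assume that $\lambda_0=0$. Let $\tilde h(x)=\sup_{n\ge1}(h_n-||x|-\pi n|)_+$.

Suppose that \eqref{1.2} holds, and let $U$ be the Poisson integral of $\tilde h$ in $\C_+$. Then $U(iy)=o(y)$ as $y\to\infty$. We have $\tilde h\ge h_n/2$ on the interval of length $h_n$ centered at $\pi n$. The harmonic measure of this interval, seen from the slit at $\pi n$, exceeds $1/4$. Hence $U\ge h_n/8$ on this slit, and so $8U\circ\theta\ge\im\theta$ on $\R$. The positive harmonic function $8U\circ\theta$ therefore majorizes the Poisson integral of the boundary values of $\im\theta$. By \eqref{2.4},
\[
 T\kappa\ge\gamma(\kappa)-8U(i\gamma(\kappa)).
\]
The right-hand side is positive for large $\kappa$, so $T>0$.

Conversely, let $T>0$, and let $\theta_N$ be as in Lemma \ref{l2.3}. The function $\Lambda(k)=\log(\theta_N(k)/(Tk))$ is analytic in $\C_+$ and vanishes at infinity. On $\R$, its imaginary part $\psi$ vanishes outside the preimages of the slits. By Green's formula,
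\[
 \iint_{\C_+}|\nabla\psi|^2=-\int_\R\psi\,d\re\Lambda=-\int_\R\psi\,d\log|\theta_N|+\int_\R\psi(t)\,\frac{dt}{t}.
\]
The first integral on the right vanishes. Indeed, $\theta_N$ runs up and down each slit, and there $\psi$ is a function of $\theta_N$. The second integral equals $\pi\Lambda(0)$ by Cauchy's formula. Thus the Dirichlet integral of $\psi$ is $\pi\log\beta_N(0)\le\pi\log\beta(0)$.

Transplant $\psi$ to $\Omega_N$, which preserves the Dirichlet integral. The resulting function is continuous on $\overline{\C_+}$, vanishes on $\R$, and equals the argument of the point on the slits in the right half-plane. For $1\le n\le N$, put $h_n'=\min(h_n,\pi n/2)$. Consider the quarter circles centered at $\pi n$ with radius between $h_n'/2$ and $h_n'$. Along each of them the function changes by at least $C^{-1}h_n'/n$. By the Cauchy--Schwarz inequality, its Dirichlet integral over the half-disc of radius $h_n'$ about $\pi n$ is at least $C^{-1}(h_n'/n)^2$. Letting $N\to\infty$, we obtain
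\begin{equation}\label{A.1}
 \sum_{n\in\mathcal N}(h_n'/n)^2\le C
\end{equation}
for every set $\mathcal N$ of indices for which the intervals $I_n=[\pi n-h_n',\pi n+h_n']$ are disjoint.

Applied to lacunary sets, \eqref{A.1} shows that $h_n'/n\to0$. So there is an $n_0$ with $h_n=h_n'\le n/10$ for $n\ge n_0$. Given finitely many indices $n\ge n_0$, select disjoint intervals greedily in order of decreasing length. Each of the given intervals then lies in the threefold dilate $3I_j$ of a selected interval with $h_j\ge h_n$. The supremum in \eqref{1.2} over the given indices is thus at most the sum of $h_j\mathbf 1_{3I_j}$ over the selected $j$. Its integral against $(1+x^2)^{-1}$ is at most $C\sum(h_j/j)^2$. Now \eqref{A.1} and monotone convergence give \eqref{1.2}.
\end{proof}

\end{document}
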